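\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\df}[1]{\textcolor{blue}{\em #1}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\od}{\mathsf{od}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\emin}{\mathsf{emin}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Dou}{\mathsf{Dou}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\br}{\mathbf{r}}
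\newcommand{\gap}{{\diamond}}

\begin{document}

\begin{center}
{\Large\bf Bijections between the permutation models of elliptic functions and continued fractions for Fermat curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The Dixonian elliptic functions parametrize the Fermat cubic. In 2006, Conrad and Flajolet interpreted their Taylor coefficients by two very different classes of permutations. One class is defined by the parity of levels in an increasing binary tree, and the other by a repetitive pattern of order three. That the classes have the same size was obtained through an analytically derived continued fraction. In this paper, we construct an explicit bijection between them. It rests on a local transformation of increasing trees that realizes the equation of the curve. The same transformation carries Viennot's model of the Jacobi elliptic functions to the models of Flajolet and of Flajolet--Fran\c{c}on, and respects the statistics that record the modulus. Finally, we extend Conrad's three Stieltjes fractions from the cubic to the Fermat curve of every degree $m\geq3$. We obtain $m$ branched continued fractions, each coefficient of which is a product of $m$ explicit integers, and deduce that the unsigned Taylor coefficients have totally positive Hankel matrices.

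\section{Introduction}

The \df{Dixonian elliptic functions} $\sm$ and $\cm$ (see~\cite{Dix90,CF06}) are determined by
$$
\sm'=\cm^2,\qquad \cm'=-\sm^2,\qquad \sm(0)=0,\qquad \cm(0)=1.
$$
They satisfy $\sm^3+\cm^3=1$, and their expansions begin with
$$
\sm(u)=u-4\frac{u^4}{4!}+160\frac{u^7}{7!}-\cdots
\quad\text{and}\quad
\cm(u)=1-2\frac{u^3}{3!}+40\frac{u^6}{6!}-\cdots.
$$
For $n\equiv0,1\pmod 3$, let $d_n$ be the absolute value of the coefficient of $u^n/n!$ in $\sm(u)+\cm(u)$. Conrad and Flajolet~\cite{CF06} found two permutation models for the numbers $d_n$, one coming from the differential system and the other from a continued fraction. Our aim is to connect these models by a bijection, and to find what becomes of the continued fraction on Fermat curves of higher degree.

Let us describe the two models. Write $[n]=\{1,2,\ldots,n\}$, with $[n]=\emptyset$ for $n\leq0$, and let $\Sym_n$ be the set of permutations of $[n]$. A nonempty word $\pi$ with distinct letters factors as $\pi=\alpha\min(\pi)\beta$. Its \df{increasing binary tree} $\theta(\pi)$ has root $\min(\pi)$, left subtree $\theta(\alpha)$ and right subtree $\theta(\beta)$. The root has depth $0$. For $n\equiv1\pmod3$ (resp., $n\equiv0\pmod3$), let $\mathcal D_n$ be the set of $\pi\in\Sym_n$ such that every node of $\theta(\pi)$ at odd (resp., even) depth has two children. For instance,
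$$
\mathcal D_3=\{213,312\}\quad\text{and}\quad\mathcal D_4=\{1324,1423,3241,4231\}.
$$
It follows from the differential system that $|\mathcal D_n|=d_n$. This is the first model.

Given $\sigma\in\Sym_n$ and $\varepsilon\in\{0,1\}$, we say that $\sigma$ is read with \df{border $\varepsilon$} if we put $\sigma_0=0$ and $\sigma_{n+1}=\varepsilon(n+1)$. Each letter $\sigma_i$ with $i\in[n]$ then has one of four \df{shapes}. It is a \df{peak} if $\sigma_{i-1}<\sigma_i>\sigma_{i+1}$, a \df{valley} if $\sigma_{i-1}>\sigma_i<\sigma_{i+1}$, a \df{double rise} if $\sigma_{i-1}<\sigma_i<\sigma_{i+1}$, and a \df{double fall} otherwise.

Use border $0$ when $n\equiv1\pmod 3$ and border $1$ when $n\equiv0\pmod3$. The permutation $\sigma$ is \df{$3$-repeated} if the letters $3i-2$, $3i-1$, $3i$ have the same shape for each $1\leq i\leq n/3$. It becomes \df{polarized} when we mark some, possibly none, of its consecutive factors of the form $(3i-2)(3i-1)(3i)$ or $(3i)(3i-1)(3i-2)$. Let $\mathcal P_n$ be the set of polarized $3$-repeated permutations of $[n]$. For instance,
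$$
\mathcal P_3=\{123,\overline{123}\}\quad\text{and}\quad\mathcal P_4=\{1234,\overline{123}4,4321,4\overline{321}\}.
$$
Using integration by parts in the manner of Rogers~\cite{Rog07}, Conrad~\cite{Con02} expanded the Laplace transforms of $\sm$ and $\cm$ as continued fractions with cubic denominators and sextic numerators. Conrad and Flajolet~\cite[Section~5]{CF06} recognized the fraction for $\sm$ as a generating function of polarized $3$-repeated permutations, and the fraction for $\cm$ can be read in the same way. Thus $|\mathcal P_n|=d_n$. This is the second model.

That argument gives no way of turning a permutation in one class into a permutation in the other. As far as we know, the following problem has remained unsolved.

\begin{problem}\label{prob1}
Find a bijection between $\mathcal D_n$ and $\mathcal P_n$.
\end{problem}

Our first main result solves it. The bijection treats the letters once each, in increasing order, and involves no signs or cancellation.

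\begin{theorem}\label{thm-dixon}
Let $n\geq1$ with $n\equiv0,1\pmod3$. The map $\Omega$ constructed in Sec.~\ref{Sec:3} is a bijection between $\mathcal D_n$ and $\mathcal P_n$.
\end{theorem}

The Jacobi elliptic functions $\sn$, $\cn$, $\dn$ with modulus $\kappa$ also have models of both kinds. A word with distinct letters is a \df{Jacobi permutation} if it is empty, or if it equals $\alpha\min(\pi)\beta$ with $\alpha,\beta$ Jacobi permutations and $|\beta|$ even. Let $\mathcal J_n$ be the set of Jacobi permutations of $[n]$. The \df{level} of a letter is defined along the same factorization: $\min(\pi)$ has level $1$, the letters of $\alpha$ keep their levels, and those of $\beta$ have their levels raised by one. Let $\ev(\pi)$ and $\od(\pi)$ count the letters of even and of odd level. Viennot's interpretation~\cite{Vie80} may be stated as
$$
\sn(u,\kappa)+\cn(u,\kappa)=\sum_{n\geq0}(-1)^{\lfloor n/2\rfloor}\frac{u^n}{n!}\sum_{\pi\in\mathcal J_n}\kappa^{\ev(\pi)}.
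$$

Continued fractions lead to other objects. For even $n$, let $\Alt_n$ be the set of $\sigma\in\Sym_n$ with $\sigma_1<\sigma_2>\sigma_3<\cdots$, and let $\emin(\sigma)$ be the number of even letters among $\sigma_1,\sigma_3,\ldots,\sigma_{n-1}$. Flajolet~\cite{Fla80} showed that $\cn$ counts $\Alt_n$ by this statistic. For odd $n$, let $\Dou_n$ be the set of \df{doubled permutations}, namely those $\sigma\in\Sym_n$, read with border $0$, in which $2i-1$ and $2i$ have the same shape for each $1\leq i<n/2$. Flajolet and Fran\c{c}on~\cite{FF89} showed that $\sn$ counts $\Dou_n$ by the number $\des(\sigma)$ of indices $i\in[n-1]$ with $\sigma_i>\sigma_{i+1}$. Our second main result joins these models to Viennot's.

\begin{theorem}\label{thm-jacobi}
For $n\geq1$, there is an explicit bijection $\Psi$ from $\mathcal J_n$ onto $\Alt_n$ when $n$ is even, and onto $\Dou_n$ when $n$ is odd, such that
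\begin{equation}\label{eq-Psi}
\ev(\pi)=\begin{cases}2\,\emin(\Psi(\pi))&\text{if $n$ is even},\\ \des(\Psi(\pi))&\text{if $n$ is odd}.\end{cases}
\end{equation}
\end{theorem}

The closest earlier arguments concern even $n$. Permutations counted by odd and even cycle peaks (Dumont~\cite{Dum79}) and increasing trees counted by parities of degrees and levels (Lin and Ma~\cite{LM}) obey the same recurrence under insertion of the largest letter, and a correspondence for that case can be assembled from these two insertions. We work instead from the smallest letter, which lets us reach the doubled and the $3$-repeated permutations as well. As a by-product, the addition theorem for $\cn$ receives a bijective proof in Viennot's model (Corollary~\ref{cor-add}).

For $m\geq3$, the Fermat curve of degree $m$ is locally parametrized by the solution of
\begin{equation}\label{eq-fermat}
s_m'=c_m^{m-1},\qquad c_m'=-s_m^{m-1},\qquad s_m(0)=0,\qquad c_m(0)=1.
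\end{equation}
For $m\geq4$ the curve has genus at least $3$, and these functions are no longer elliptic. The passage to higher degree is raised in~\cite[Note~1]{CF06}. Recently, Deb~\cite{Deb26} extended the first model to all degrees and proved that the associated polynomials are real-rooted. We know of no extension of the continued fractions.

\begin{problem}\label{prob2}
Extend Conrad's continued fractions to the Fermat curves of all degrees.
\end{problem}

Define $a_n^{(p)}$ for $0\leq p\leq m-1$ by
$$
s_m(u)c_m(u)=\sum_{n\geq0}(-1)^na^{(0)}_n\frac{u^{mn+1}}{(mn+1)!}
\quad\text{and}\quad
c_m(u)^p=\sum_{n\geq0}(-1)^na^{(p)}_n\frac{u^{mn}}{(mn)!}\quad(p\geq1).
$$
By~\eqref{eq-fermat}, the numbers $a_n^{(m-1)}$ are also the unsigned Taylor coefficients of $s_m$. Following P\'etr\'eolle, Sokal and Zhu~\cite{PSZ23}, the \df{$d$-branched Stieltjes fraction} with coefficients $\beta_0,\beta_1,\ldots$ is the formal power series $F_0(t)$ determined by
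\begin{equation}\label{eq-branched}
F_h=\frac{1}{1-\beta_h\,t\,F_{h+1}F_{h+2}\cdots F_{h+d}}\qquad(h\geq0).
\end{equation}
For $d=1$ it is an ordinary Stieltjes fraction. Our third main result answers Problem~\ref{prob2} in these terms.

\begin{theorem}\label{thm-fermat}
Let $m\geq3$ and $0\leq p\leq m-1$. For $j\geq0$, let $\rho(j)\in\{0,1,\ldots,m-1\}$ be the remainder of $j+p$ modulo $m$, and let $j_0<j_1<\cdots$ be the integers $j\geq0$ with $\rho(j)\neq0$. Then $\sum_{n\geq0}a_n^{(p)}t^n$ is the $(m-2)$-branched Stieltjes fraction with coefficients
\begin{equation}\label{eq-beta}
\beta_h=\bigl(j_h+\rho(j_h)\bigr)\prod_{i=1}^{m-1}(j_h+i).
\end{equation}
Consequently, all minors of the Hankel matrix $\bigl(a^{(p)}_{i+j}\bigr)_{i,j\geq0}$ are nonnegative, and $\bigl(a_n^{(p)}\bigr)_{n\geq0}$ is a Stieltjes moment sequence.
\end{theorem}

For $m=3$ and $p=0,1,2$, these are Conrad's Stieltjes fractions for $\sm\cdot\cm$, $\cm$ and $\sm$ (see~\cite[Theorem~2]{CF06}). For $m=4$ and $p=1$, the coefficients are
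$$
1^2\cdot2\cdot3,\quad 2\cdot3^2\cdot4,\quad 3\cdot4\cdot5^2,\quad 5^2\cdot6\cdot7,\quad 6\cdot7^2\cdot8,\quad 7\cdot 8\cdot 9^2,\quad\ldots.
$$
They give $a^{(1)}_1=6$ and $a^{(1)}_2=6(6+72+300)=2268$, in agreement with $c_4(u)=1-\frac14u^4+\frac{9}{160}u^8-\cdots$.

{\bf Outline of the paper.} Sec.~\ref{Sec:2} introduces the transformation $\phi$ on colored increasing trees and the encoding $\Phi$ that it produces. The three main theorems come from three special cases of $\Phi$, treated in Secs.~\ref{Sec:3}, \ref{Sec:4} and~\ref{Sec:5}, respectively.

\section{The transformation $\phi$ and the encoding $\Phi$}
\label{Sec:2}

Throughout this section, fix integers $k\geq1$ and $m\geq2$. The numbers $0,1,\ldots,k$ are called \df{colors}.

\begin{definition}[Colored trees]
Let $S$ be a finite set of positive integers and let $c$ be a color. If $S=\emptyset$, there is a single \df{tree of color $c$} on $S$, the empty one, which we call a \df{$c$-slot}. Otherwise, such a tree consists of the root $\min S$ together with, for every color $c'\neq c$, an ordered list of $m-1$ subtrees of color $c'$. The label sets of these $k(m-1)$ subtrees are disjoint and have union $S\setminus\{\min S\}$.
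\end{definition}

A tree is \df{full} if it contains no $0$-slot. In particular, a full tree of color $0$ is nonempty. The \df{weight} $\wt$ of a full tree, or of a collection of full trees, is the monomial in $x_1,\ldots,x_k$ in which the exponent of $x_c$ is the number of $c$-slots. Let $X_c(u)$ be the exponential generating function of the full trees of color $c$ by weight. Removing the root gives
\begin{equation}\label{eq-system}
X_c'=\prod_{c'\neq c}X_{c'}^{m-1},\qquad X_0(0)=0,\qquad X_c(0)=x_c\quad(c\geq1).
\end{equation}
Hence $X_c^m-x_c^m=X_0^m$ for $c\geq1$. We need a bijective form of this identity. A \df{$c$-bundle} is an ordered list of $m$ full trees of color $c$, with disjoint label sets, that are not all empty.

\medskip
{\bf The transformation $\phi$.} Let $c\neq c'$ be colors and let $B=(T_1,\ldots,T_m)$ be a $c$-bundle. Its smallest label $v$ is the root of some $T_i$. Let $(R_1,\ldots,R_{m-1})$ be the list of subtrees of color $c'$ of this root. Form a tree $T'$ of color $c'$ with root $v$ as follows.
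\begin{itemize}
\item Its subtrees of color $c$ are $T_1,\ldots,T_{i-1},T_{i+1},\ldots,T_m$.
\item Its subtrees of any color other than $c$ and $c'$ are the same as in $T_i$.
\end{itemize}
Set
$$
\phi_{c,c'}(B)=(R_1,\ldots,R_{i-1},T',R_i,\ldots,R_{m-1}).
$$

\begin{lemma}\label{lem-phi}
The map $\phi_{c,c'}$ is a bijection from $c$-bundles to $c'$-bundles, with inverse $\phi_{c',c}$. It preserves the label set and the weight.
\end{lemma}

\begin{proof}
Since $v$ is the smallest label of $B$, the object $T'$ is a tree of color $c'$. Deleting $v$ from $B$ or from $\phi_{c,c'}(B)$ leaves the same collection of colored trees. So the labels and the slots of each color are unchanged, and $\phi_{c,c'}(B)$ is a $c'$-bundle of the same weight. Its smallest label lies in its $i$-th tree. Therefore $\phi_{c',c}$ exchanges the same two lists of $m-1$ trees again, and returns $B$.
\end{proof}

\begin{definition}[Forests]
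A \df{type} is a pair $(j;\br)$ with $j\geq0$ and $\br=(r_1,\ldots,r_k)\in\{0,1,\ldots,m-1\}^k$. We call $j$ its \df{height}. A \df{forest} of this type on $S$ consists of an ordered list of $j$ full trees of color $0$ and, for each $c\geq1$, an ordered list of $r_c$ full trees of color $c$. The label sets of all these trees are disjoint and have union $S$. Write $\mathcal F_S(j;\br)$ for the set of these forests.
\end{definition}

Put $A(\br)=\{c\in[k]\mid r_c>0\}$, and let $\br^-$ be obtained from $\br$ by subtracting $1$ from every entry modulo $m$.

\begin{definition}[Histories]\label{def-history}
A \df{move} from the type $(j;\br)$ is a pair $(C,i)$ with
$$
C\subseteq A(\br)\quad\text{and}\quad 1\leq i\leq j+\sum_{c\in C}r_c.
$$
It has \df{index} $i$ and weight $\prod_{c\in A(\br)\setminus C}x_c^m$, and it leads to the type $(j-1+m|C|;\br^-)$. A \df{history} of length $n$ from $(j;\br)$ is a sequence of $n$ successive moves that starts at $(j;\br)$ and ends at a type $(0;\br')$ of height $0$. Its weight is $\prod_{c=1}^kx_c^{r'_c}$ times the product of the weights of its moves.
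\end{definition}

There is no move with $j=0$ and $C=\emptyset$, so heights never become negative.

\medskip
{\bf The construction of the map $\delta$.} Let $F\in\mathcal F_S(j;\br)$ with $S\neq\emptyset$. The label $v=\min S$ is the root of one of the trees of $F$, say the $b$-th tree in the list of color $c_0$. Note that $c_0=0$ or $c_0\in A(\br)$.
\begin{enumerate}
\item Take this tree out of its list and delete $v$. For every color $c\neq c_0$, append the $m-1$ subtrees of color $c$ of $v$, in their order, to the list of color $c$.
\item Go through the colors $c\in A(\br)\setminus\{c_0\}$ in increasing order. The list of color $c$ now has $r_c+m-1\geq m$ trees. Take out the last $m$ of them. If they are all empty, discard them. Otherwise, apply $\phi_{c,0}$ to them and append the result to the list of color $0$.
\end{enumerate}
Let $F'$ be the resulting collection of lists. Let $C$ consist of the colors to which $\phi$ was applied, together with $c_0$ if $c_0\neq0$. Put
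\begin{equation}\label{eq-index}
i=b\quad\text{if }c_0=0,\qquad\text{and}\qquad i=j+\sum_{c\in C,\ c<c_0}r_c+b\quad\text{if }c_0\neq0.
\end{equation}
Define $\delta(F)=((C,i),F')$.

\begin{lemma}\label{lem-delta}
The map $\delta$ is a bijection from $\mathcal F_S(j;\br)$ to the set of pairs $((C,i),F')$ such that $(C,i)$ is a move from $(j;\br)$ and $F'\in\mathcal F_{S\setminus\{v\}}(j-1+m|C|;\br^-)$. Moreover, $\wt(F)$ is the product of $\wt(F')$ and the weight of the move.
\end{lemma}

\begin{proof}
We first find the type of $F'$. If $c\geq1$ and $r_c=0$, the list of color $c$ ends with $m-1$ trees. If $c\in A(\br)$, it ends with $r_c-1$ trees, whether or not $c=c_0$. The list of color $0$ ends with $j-1+m|C|$ trees if $c_0=0$, and with $j+(m-1)+m(|C|-1)$ trees otherwise, and these two numbers agree. All the trees are full by Lemma~\ref{lem-phi}. The only slots lost are the $m$ discarded $c$-slots for each $c\in A(\br)\setminus C$, which proves the assertion on weights.

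Now take any pair $((C,i),F')$ as in the statement. By~\eqref{eq-index}, the index $i$ determines a unique color $c_0\in C\cup\{0\}$ and a unique position $b$, where $b\in[j]$ if $c_0=0$ and $b\in[r_{c_0}]$ otherwise. Go through the colors $c\in A(\br)\setminus\{c_0\}$ in decreasing order, and distinguish two cases.
\begin{itemize}
\item {\bf Case 1: $c\notin C$.} Append $m$ empty trees to the list of color $c$.
\item {\bf Case 2: $c\in C$.} Take out the last $m$ trees of color $0$. Being full, they are nonempty, so they form a $0$-bundle. Apply $\phi_{0,c}$ and append the resulting trees, which are not all empty, to the list of color $c$.
\end{itemize}
There are enough trees of color $0$ for this, since $j-1\geq0$ of them remain if $c_0=0$ and $j+m-1$ remain otherwise. Finally, for every color $c\neq c_0$, take out the last $m-1$ trees of color $c$ and make them subtrees of a new root $v$. Insert the tree so obtained at position $b$ in the list of color $c_0$. The result lies in $\mathcal F_S(j;\br)$. By Lemma~\ref{lem-phi}, these operations and those defining $\delta$ undo each other one at a time, so $\delta$ is a bijection.
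\end{proof}

Given $F\in\mathcal F_{[n]}(j;\br)$, apply $\delta$ until no label is left, and let $\Phi(F)$ be the sequence of moves produced.

\begin{theorem}\label{thm-Phi}
The map $\Phi$ is a weight-preserving bijection from $\mathcal F_{[n]}(j;\br)$ to the set of histories of length $n$ from $(j;\br)$.
\end{theorem}

\begin{proof}
A full tree of color $0$ is nonempty, so $\mathcal F_\emptyset(j';\br')$ is empty for $j'>0$. For $j'=0$ it has a single element, of weight $\prod_cx_c^{r'_c}$. The theorem now follows from $n$ applications of Lemma~\ref{lem-delta}.
\end{proof}

When $k=1$, we write $\mathsf D$ for a move with $C=\emptyset$ and $\mathsf U$ for a move with $C=\{1\}$. The moves from $(j;r)$ are then
\begin{equation}\label{eq-moves}
\begin{aligned}
&\mathsf D\colon\ (j;r)\longrightarrow(j-1;r^-), &&\text{with an index in }[j],\\
&\mathsf U\colon\ (j;r)\longrightarrow(j+m-1;r^-), &&\text{with an index in }[j+r],\text{ provided that }r\neq0.
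\end{aligned}
\end{equation}
For $m=3$, the numbers $j$ and $j+r$ are the coefficients of the recurrences that Conrad obtained by integration by parts~\cite[Section~2]{CF06}.

\section{The construction of $\Omega$ and proof of Theorem~\ref{thm-dixon}}
\label{Sec:3}

We first recall the encoding of Fran\c{c}on and Viennot~\cite{FV79}. Let $\sigma\in\Sym_n$ be read with border $\varepsilon$. Consider the word $\sigma_1\cdots\sigma_n$, followed by the letter $n+1$ if $\varepsilon=1$. For $0\leq v\leq n$, let $w_v$ be obtained from this word by replacing each maximal factor of letters larger than $v$ by a \df{gap} $\gap$. The \df{height} of $w_v$ is its number of gaps minus $\varepsilon$. So $w_0=\gap$ has height $1-\varepsilon$ and $w_n$ has height $0$.

The word $w_v$ arises from $w_{v-1}$ by a substitution in one gap, say the $i$-th from the left. We call $i$ the \df{index} of the letter $v$. If $w_{v-1}$ has height $j$, the possibilities are as follows.
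\begin{center}
\begin{tabular}{lccc}
\toprule
shape of $v$ & substitution & range of the index & new height\\
\midrule
valley & $\gap\to\gap\,v\,\gap$ & $[j+\varepsilon]$ & $j+1$\\
double rise & $\gap\to v\,\gap$ & $[j+\varepsilon]$ & $j$\\
double fall & $\gap\to\gap\,v$ & $[j]$ & $j$\\
peak & $\gap\to v$ & $[j]$ & $j-1$\\
\bottomrule
\end{tabular}
\end{center}
The ranges express that, for $\varepsilon=1$, every $w_v$ ends with a gap. Carrying out the substitutions recovers $\sigma$, and any allowed sequence of them ending at height $0$ produces a permutation. This gives the following lemma.

\begin{lemma}[Fran\c{c}on--Viennot~\cite{FV79}]\label{lem-FV}
Let $n\geq1$ and $\varepsilon\in\{0,1\}$. Recording the shapes and indices of $1,2,\ldots,n$ is a bijection from $\Sym_n$ to the sequences of $n$ steps allowed by the table that lead from height $1-\varepsilon$ to height $0$.
\end{lemma}

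In the rest of this section, $k=1$, $m=3$ and $n=3\nu+1-\varepsilon$, so that $\varepsilon$ is the border used in the definition of $\mathcal P_n$. We encode both $\mathcal P_n$ and $\mathcal D_n$ by the following objects.

\begin{definition}[Block paths]
A \df{block} at height $j$ is one of the symbols
$$
\begin{array}{lll}
\mathsf V(a,b,c), & (a,b,c)\in[j+\varepsilon]\times[j+\varepsilon+1]\times[j+\varepsilon+2], & \text{leading to height }j+3,\\
\mathsf P(a,b,c), & (a,b,c)\in[j]\times[j-1]\times[j-2], & \text{leading to height }j-3,\\
\mathsf R(a,b,c),\ \overline{\mathsf R}(a), & a,b,c\in[j+\varepsilon], & \text{leading to height }j,\\
\mathsf F(a,b,c),\ \overline{\mathsf F}(a), & a,b,c\in[j], & \text{leading to height }j.
\end{array}
$$
Let $\mathcal B_n$ be the set of sequences of $\nu$ successive blocks that start and end at height $1-\varepsilon$.
\end{definition}

All heights in such a sequence are nonnegative and congruent to $1-\varepsilon$ modulo $3$. In particular, they are positive when $\varepsilon=0$.

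Given $\sigma\in\mathcal P_n$ and $i\in[\nu]$, let $a,b,c$ be the indices of the letters $3i-2,3i-1,3i$. If these letters do not form a marked factor, record $\mathsf V(a,b,c)$, $\mathsf P(a,b,c)$, $\mathsf R(a,b,c)$ or $\mathsf F(a,b,c)$ according as they are valleys, peaks, double rises or double falls. If they form a marked increasing (resp., decreasing) factor, record $\overline{\mathsf R}(a)$ (resp., $\overline{\mathsf F}(a)$). Let $\omega(\sigma)$ be the resulting sequence.

\begin{lemma}\label{lem-omega}
The map $\omega$ is a bijection between $\mathcal P_n$ and $\mathcal B_n$.
\end{lemma}

\begin{proof}
If $\varepsilon=0$, the last step in Lemma~\ref{lem-FV} is necessarily a peak of index $1$ from height $1$, so it carries no information. Hence, for either $\varepsilon$, Lemma~\ref{lem-FV} identifies the $3$-repeated permutations with the sequences in $\mathcal B_n$ that have no barred symbol.

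It remains to locate the factors that can be marked. If $(3i-2)(3i-1)(3i)$ is a factor, its middle letter is a double rise, and so all three letters are. Suppose that $v$ and $v+1$ are double rises. Then $v+1$ immediately follows $v$ in $\sigma$ exactly when it is placed in the gap following $v$ in $w_v$, that is, when the two letters have the same index. Thus the triple forms an increasing factor if and only if its block has the form $\mathsf R(a,a,a)$. In the same way, it forms a decreasing factor if and only if its block has the form $\mathsf F(a,a,a)$. The symbols $\overline{\mathsf R}(a)$ and $\overline{\mathsf F}(a)$ are therefore precisely the marked versions of the blocks that can be marked.
\end{proof}

We turn to $\mathcal D_n$. For $k=1$ and $m=3$, a colored tree is an increasing binary tree whose colors alternate with the depth. It is full exactly when it is not a $0$-slot and every node of color $1$ has two children. Giving the root the color $\varepsilon$, we may therefore regard $\theta$ as a bijection
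\begin{equation}\label{eq-theta}
\theta\colon\mathcal D_n\longrightarrow\mathcal F_{[n]}(1-\varepsilon;\varepsilon).
\end{equation}

{\bf The construction of the map $\mu$.} Take a history of length $n$ from $(1-\varepsilon;\varepsilon)$, and cut its first $3\nu$ moves into $\nu$ triples. Each triple starts at a type $(j;\varepsilon)$ with $j\equiv1-\varepsilon\pmod3$. By~\eqref{eq-moves}, one of its moves starts from $r=0$ and must be $\mathsf D$. This leaves four patterns, with indices $(a,b,c)$ in the following sets.
\begin{center}
\begin{tabular}{cllll}
\toprule
new height & \multicolumn{2}{c}{$\varepsilon=0$} & \multicolumn{2}{c}{$\varepsilon=1$}\\
\midrule
$j+3$ & $\mathsf{DUU}$ & $[j]\times[j+1]\times[j+2]$ & $\mathsf{UDU}$ & $[j+1]\times[j+2]\times[j+3]$\\
$j-3$ & $\mathsf{DDD}$ & $[j]\times[j-1]\times[j-2]$ & $\mathsf{DDD}$ & $[j]\times[j-1]\times[j-2]$\\
$j$ & $\mathsf{DDU}$ & $[j]\times[j-1]\times[j-1]$ & $\mathsf{DDU}$ & $[j]\times[j-1]\times[j]$\\
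$j$ & $\mathsf{DUD}$ & $[j]\times[j+1]\times[j+1]$ & $\mathsf{UDD}$ & $[j+1]\times[j+2]\times[j+1]$\\
\bottomrule
\end{tabular}
\end{center}
Replace a triple in the first, second or third row by $\mathsf V(a,b,c)$, $\mathsf P(a,b,c)$ or $\mathsf F(a,b,c)$, respectively. For the fourth row there are two cases.
\begin{itemize}
\item {\bf Case 1: $\varepsilon=0$.} Replace the triple by
$$
\begin{cases}
\mathsf R(a,b,c)&\text{if $b\leq j$ and $c\leq j$},\\
\mathsf F(a,j,c)&\text{if $b=j+1$ and $c\leq j$},\\
\mathsf F(a,b,j)&\text{if $b\leq j-1$ and $c=j+1$},\\
\overline{\mathsf F}(a)&\text{if $b=j$ and $c=j+1$},\\
\overline{\mathsf R}(a)&\text{if $b=c=j+1$}.
\end{cases}
$$
\item {\bf Case 2: $\varepsilon=1$.} Replace the triple by
$$
\begin{cases}
\mathsf R(a,b,c)&\text{if $b\leq j+1$},\\
\mathsf F(a,j,c)&\text{if $b=j+2$, $a\leq j$ and $c\leq j$},\\
\overline{\mathsf F}(a)&\text{if $b=j+2$, $a\leq j$ and $c=j+1$},\\
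\overline{\mathsf R}(c)&\text{if $b=j+2$ and $a=j+1$}.
\end{cases}
$$
\end{itemize}
The resulting sequence of blocks is the image of the history under $\mu$.

\begin{lemma}\label{lem-mu}
The map $\mu$ is a bijection from the histories of length $n$ from $(1-\varepsilon;\varepsilon)$ to $\mathcal B_n$.
\end{lemma}

\begin{proof}
If $\varepsilon=0$, the last move starts from $r=0$ and ends at height $0$. It is therefore the unique move from $(1;0)$. So in both cases a history amounts to $\nu$ successive triples that start and end at height $1-\varepsilon$. Each triple is replaced by a block with the same change of height. It suffices to check that every block at height $j$ occurs exactly once.

This is immediate for $\mathsf V$, $\mathsf P$, $\mathsf R$, $\overline{\mathsf R}$ and $\overline{\mathsf F}$. Consider $\mathsf F(a,b,c)$ with $a,b,c\in[j]$. For $\varepsilon=0$, it comes from the third row if $b,c<j$, from the second line of Case~1 if $b=j$, and from the third line of Case~1 if $b<j=c$. For $\varepsilon=1$, it comes from the third row if $b<j$, and from the second line of Case~2 if $b=j$. In each case the triple is uniquely determined.
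\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-dixon}}]
Define
$$
\Omega=\omega^{-1}\circ\mu\circ\Phi\circ\theta.
$$
The four factors are bijections by Lemma~\ref{lem-omega}, Lemma~\ref{lem-mu}, Theorem~\ref{thm-Phi} and~\eqref{eq-theta}. Hence $\Omega$ is a bijection from $\mathcal D_n$ to $\mathcal P_n$.
\end{proof}

For example, take $\pi=3261547\in\mathcal D_7$. We write each binary tree as its word, and the empty tree as $\emptyset$. The map $\delta$ acts as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
label removed & move, index & list of color $0$ & list of color $1$\\
\midrule
 & & $(3261547)$ & $()$\\
$1$ & $\mathsf D,\ 1$ & $()$ & $(326,\ 547)$\\
$2$ & $\mathsf U,\ 1$ & $(3,\ 6)$ & $(547)$\\
$3$ & $\mathsf U,\ 1$ & $(6,\ 4,\ 5,\ 7)$ & $()$\\
$4$ & $\mathsf D,\ 2$ & $(6,\ 5,\ 7)$ & $(\emptyset,\ \emptyset)$\\
$5$ & $\mathsf D,\ 2$ & $(6,\ 7)$ & $(\emptyset)$\\
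$6$ & $\mathsf D,\ 1$ & $(7)$ & $()$\\
$7$ & $\mathsf D,\ 1$ & $()$ & $(\emptyset,\ \emptyset)$\\
\bottomrule
\end{tabular}
\end{center}
The third move uses $\phi_{1,0}(547,\emptyset,\emptyset)=(4,5,7)$. The blocks are $\mathsf V(1,1,1)$ and $\mathsf P(2,2,1)$. They give $w_3=\gap3\gap2\gap1\gap$ and $w_6=634251\gap$, so that $\Omega(\pi)=6342517$. On $\mathcal D_4$, the bijection is
$$
3241\mapsto1234,\qquad 1423\mapsto\overline{123}4,\qquad 1324\mapsto4321,\qquad 4231\mapsto4\overline{321}.
$$

\section{Proof of Theorem~\ref{thm-jacobi}}
\label{Sec:4}

In this section $k=2$ and $m=2$, so every node has one subtree of each of the two other colors. For $c\in\{1,2\}$, put $\bar c=3-c$. We attach a tree $\xi_c(\pi)$ to each Jacobi permutation $\pi$. It has color $c$ if $|\pi|$ is even and color $0$ if $|\pi|$ is odd. If $\pi$ is empty, it is a $c$-slot. If $\pi=\alpha\min(\pi)\beta$, it has root $\min(\pi)$ and subtrees $\xi_c(\alpha)$ and $\xi_{\bar c}(\beta)$. This is a colored version of the binary tree representation of Jacobi permutations used in~\cite{LWY26}.

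\begin{lemma}\label{lem-xi}
Let $c\in\{1,2\}$. The map $\xi_c$ is a bijection from the Jacobi permutations of a set $S$ to the full trees on $S$ of color $c$ if $|S|$ is even, and of color $0$ if $|S|$ is odd. Moreover,
\begin{equation}\label{eq-xi}
\wt(\xi_c(\pi))=x_c^{\ev(\pi)+1}x_{\bar c}^{\od(\pi)}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being clear. Since $|\beta|$ is even, the two subtrees have colors $c,\bar c$ when $|\pi|$ is odd, and colors $0,\bar c$ when $|\pi|$ is even. So $\xi_c(\pi)$ is a full tree of the stated color. Conversely, an immediate induction shows that full trees of color $0$ have odd size, while those of colors $1$ and $2$ have even size. Given a nonempty full tree of color $c$ or $0$, its subtree of color $\bar c$ thus determines a Jacobi permutation $\beta$ of even length, and its other subtree determines $\alpha$. This proves bijectivity. Formula~\eqref{eq-xi} follows from
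\[
\ev(\pi)=\ev(\alpha)+\od(\beta)\quad\text{and}\quad\od(\pi)=\od(\alpha)+\ev(\beta)+1.\qedhere
\]
\end{proof}

\subsection{The case of even length}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-jacobi} for even $n$}]
By Lemma~\ref{lem-xi} and Theorem~\ref{thm-Phi}, the map $\Phi\circ\xi_1$ is a bijection from $\mathcal J_n$ to the histories of length $n$ from $(0;1,0)$. At the $v$-th move, $A(\br)=\{c\}$ and $r_c=1$, where $c=1$ for odd $v$ and $c=2$ for even $v$. From height $j$, this move either goes to height $j+1$, with an index in $[j+1]$ and weight $1$, or goes to height $j-1$, with an index in $[j]$ and weight $x_c^2$.

These are exactly the valley and peak steps of Lemma~\ref{lem-FV} with $\varepsilon=1$. So the histories correspond to the permutations $\tau$ having only peaks and valleys with border $1$, that is, to those with $\tau_1>\tau_2<\cdots>\tau_n$. The final type $(0;1,0)$ contributes $x_1$ to the weight. Comparing exponents of $x_1$ with~\eqref{eq-xi}, we see that $\ev(\pi)$ is twice the number of odd peaks of $\tau$.

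Let $\Psi(\pi)$ be obtained from $\tau$ by replacing each letter $v$ by $n+1-v$. This is a bijection onto $\Alt_n$. Since $n$ is even, the odd peaks of $\tau$ become the even letters in odd positions, which proves~\eqref{eq-Psi}.
\end{proof}

Combining this encoding with the classical device of cutting a path in two (see Flajolet~\cite{Fla80}), we obtain a bijective proof of the addition theorem in Viennot's model.

\begin{corollary}\label{cor-add}
Let $a,b\geq0$ with $a+b$ even. Put $\br=(1,0)$ if $a$ is even and $\br=(0,1)$ if $a$ is odd. There is a bijection
$$
\mathcal J_{a+b}\longrightarrow\bigsqcup_{j\geq0,\ j\equiv a\ (\mathrm{mod}\ 2)}\mathcal F_{[a]}(j;\br)\times\mathcal F_{[b]}(j;\br),\qquad\pi\longmapsto(F,G),
$$
such that $\wt(F)\wt(G)=x_1^{2\lfloor j/2\rfloor+1}x_2^{2\lceil j/2\rceil}\wt(\xi_1(\pi))$. Its generating function form is
\begin{equation}\label{eq-add}
\cn(u+v)=\frac{\cn(u)\,\cn(v)-\sn(u)\,\dn(u)\,\sn(v)\,\dn(v)}{1-\kappa^2\,\sn^2(u)\,\sn^2(v)}.
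\end{equation}
\end{corollary}

\begin{proof}
Cut the history $\Phi(\xi_1(\pi))$ after $a$ moves, where it has some type $(j;\br)$ with $j\equiv a\pmod2$. A move between heights $h-1$ and $h$ has an index in $[h]$ in either direction. Hence the first part, read backwards, is an arbitrary history of length $a$ from $(j;\br)$, and the second part is an arbitrary history of length $b$ from that type. Apply $\Phi^{-1}$ to both.

A downward move from height $h$ has weight $x_1^2$ for even $h$ and $x_2^2$ for odd $h$. Reversing the first part increases the number of such moves by one for each $h\in[j]$ and leaves it unchanged for $h>j$. The final type of the reversed part contributes one more factor $x_1$. This proves the relation between the weights. Summing over $a$, $b$ and $j$ gives
$$
X_1(u+v)=\left(\frac{X_1(u)X_1(v)}{x_1}+\frac{X_0(u)X_2(u)X_0(v)X_2(v)}{x_1x_2^2}\right)\sum_{\ell\geq0}\left(\frac{X_0(u)X_0(v)}{x_1x_2}\right)^{2\ell}.
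$$
Set $x_1=\kappa$ and $x_2=1$. Comparing~\eqref{eq-system} with $\sn'=\cn\,\dn$, $\cn'=-\sn\,\dn$ and $\dn'=-\kappa^2\sn\,\cn$, we get $X_0(\mathrm iu)=\mathrm i\kappa\,\sn(u)$, $X_1(\mathrm iu)=\kappa\,\cn(u)$ and $X_2(\mathrm iu)=\dn(u)$, where $\mathrm i^2=-1$. This yields~\eqref{eq-add}.
\end{proof}

\subsection{The case of odd length}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-jacobi} for odd $n$}]
Now $\Phi\circ\xi_1$ is a bijection from $\mathcal J_n$ to the histories of length $n$ from $(1;0,0)$. For $1\leq i<n/2$, the $(2i-1)$-st move goes from a type $(j;0,0)$ to $(j-1;1,1)$, with an index in $[j]$ and weight $1$. The $2i$-th move has a set $C\subseteq\{1,2\}$ and an index in $[j-1+|C|]$, and it leads to $(j-2+2|C|;0,0)$. Give these two indices to the letters $2i-1$ and $2i$, and choose their common shape as follows.
\begin{center}
\begin{tabular}{ccccl}
\toprule
$C$ & indices & new height & weight & shape of $2i-1$ and $2i$\\
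\midrule
$\{1,2\}$ & $[j]\times[j+1]$ & $j+2$ & $1$ & valley\\
$\{1\}$ & $[j]\times[j]$ & $j$ & $x_2^2$ & double rise\\
$\{2\}$ & $[j]\times[j]$ & $j$ & $x_1^2$ & double fall\\
$\emptyset$ & $[j]\times[j-1]$ & $j-2$ & $x_1^2x_2^2$ & peak\\
\bottomrule
\end{tabular}
\end{center}
In every row, the ranges and the new height are those of two steps of the indicated shape in Lemma~\ref{lem-FV} with $\varepsilon=0$. The last move is the unique move from $(1;0,0)$, and we match it with the peak $n$. Lemma~\ref{lem-FV} thus gives a bijection $\Psi\colon\mathcal J_n\to\Dou_n$.

The final type $(0;1,1)$ contributes $x_1x_2$. By the table, the exponent of $x_1$ in the weight of the history is therefore the total number of peaks and double falls of $\sigma=\Psi(\pi)$, including the peak $n$. This is the number of $i\in[n]$ with $\sigma_i>\sigma_{i+1}$, which equals $\des(\sigma)+1$ because $\sigma_{n+1}=0$. By~\eqref{eq-xi}, we conclude that $\ev(\pi)=\des(\sigma)$.
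\end{proof}

\section{Proof of Theorem~\ref{thm-fermat}}
\label{Sec:5}

In this section $k=1$, $m\geq3$ and $x_1=1$. The colored trees are then the arity-parity trees of Deb~\cite{Deb26} with both arities equal to $m-1$. Fix $p$, and let $\rho$ be as in Theorem~\ref{thm-fermat}.

Consider paths on the nonnegative integers with the following steps: a down step from $j\geq1$ to $j-1$, of weight $j$, and an up step from $j$ to $j+m-1$, of weight $(j+\rho(j))t$, allowed only when $\rho(j)\neq0$. Let $G_j(t)$ be the total weight of the paths from $j$ to $j$ that never go below $j$. Such a path with $n$ up steps has $mn$ steps in all, so $G_j$ is a formal power series in $t$.

\begin{lemma}\label{lem-paths}
We have $\sum_{n\geq0}a_n^{(p)}t^n=G_{j_0}(t)$.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $\zeta^m=-1$. By~\eqref{eq-fermat} and~\eqref{eq-system}, we have $X_0(\zeta u)=\zeta s_m(u)$ and $X_1(\zeta u)=c_m(u)$. The forests of type $(j;r)$ have exponential generating function $X_0^jX_1^r$. Hence
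$$
a_n^{(0)}=|\mathcal F_{[mn+1]}(1;1)|\quad\text{and}\quad a_n^{(p)}=|\mathcal F_{[mn]}(0;p)|\quad(p\geq1).
$$
By Theorem~\ref{thm-Phi}, we may count histories instead. In both cases the initial type $(j;r)$ satisfies $r=\rho(j)$. Every move in~\eqref{eq-moves} lowers both $j$ and $r$ by $1$ modulo $m$, so this relation persists. Thus the histories are the paths above, and the weight of a step at $t=1$ is its number of possible indices.

If $p\geq1$, then $j_0=0$ and the histories are the paths from $0$ to $0$. If $p=0$, then $j_0=1$ and there is no move from height $0$. In this case a history is a path from $1$ to $1$ that never goes below $1$, followed by a down step of weight $1$. The lemma follows in both cases.
\end{proof}

We also use the following result of P\'etr\'eolle, Sokal and Zhu.

\begin{lemma}[{\cite[Section~9]{PSZ23}}]\label{lem-PSZ}
Let $d\geq1$, and let $\sum_{n\geq0}a_nt^n$ be a $d$-branched Stieltjes fraction with nonnegative coefficients $\beta_h$. Then all minors of $(a_{i+j})_{i,j\geq0}$ are nonnegative.
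\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-fermat}}]
If $\rho(j)=0$, no up step starts at $j$, so $G_j=1$. Suppose that $\rho(j)\neq0$, and cut a path counted by $G_j$ at its returns to $j$. Each piece starts with an up step to $j+m-1$. For $i=m-1,m-2,\ldots,1$ in turn, it continues with a path counted by $G_{j+i}$ and then with its first down step from $j+i$. Therefore
\begin{equation}\label{eq-G}
G_j=\frac{1}{1-(j+\rho(j))\,t\,\prod_{i=1}^{m-1}(j+i)G_{j+i}}.
\end{equation}
Take $j=j_h$. Exactly one of the integers $j+1,\ldots,j+m-1$ is a zero of $\rho$, and its factor $G$ equals $1$. The other $m-2$ integers are $j_{h+1},\ldots,j_{h+m-2}$. Writing $F_h=G_{j_h}$, we find that~\eqref{eq-G} is the recurrence~\eqref{eq-branched} with $d=m-2$ and with the coefficients~\eqref{eq-beta}. Together with Lemma~\ref{lem-paths}, this proves the continued fraction.

The coefficients~\eqref{eq-beta} are positive, so Lemma~\ref{lem-PSZ} gives the assertion on minors. In particular, both $\bigl(a^{(p)}_{i+j}\bigr)_{i,j\geq0}$ and $\bigl(a^{(p)}_{i+j+1}\bigr)_{i,j\geq0}$ are positive semidefinite. By Stieltjes' criterion, the numbers $a_n^{(p)}$ are the moments of a positive measure on $[0,\infty)$.
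\end{proof}

\end{document}
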